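\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\title{Reconfiguration of Triangulations with\\ Linearly Many Flips and Point Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a straight-line triangulation, a \defn{flip} exchanges the diagonals of a convex quadrilateral, and a \defn{point move} relocates one vertex without creating a crossing. Together, these operations transform any triangulation on $n$ points into any triangulation on $n$ possibly different points. The best known bounds on the number of operations are $O(n\log n)$ [Aloupis, Bose and Morin, 2007] and, if the vertices must stay on a grid of linear side, $O(n^2)$ [Abellanas et al., 2008]. The lower bound is $\Omega(n)$.

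We close both gaps: $O(n)$ flips and point moves suffice, even on a grid of linear side. Without the grid restriction, the outer face may be any convex polygon. We also give linear bounds for general plane graphs on a grid. For labelled triangulations we show that $O(n)$ point moves and $O(n\log n)$ flips suffice, and both of these bounds are optimal.
\end{abstract}

\section{Introduction}

A \defn{near-triangulation} is a plane straight-line graph whose bounded faces are triangles. In this paper we also require its outer face to be bounded by a strictly convex polygon. If that polygon is a triangle, the graph is a \defn{triangulation}. A \defn{flip} replaces an edge whose two faces form a strictly convex quadrilateral by the other diagonal. A \defn{point move} slides one vertex along a line segment, with its edges following it, so that the drawing is plane at all times. We ask how many of these operations are needed to reconfigure an initial triangulation $T_I$ to a final triangulation $T_F$, each with $n$ vertices.

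If the geometry is ignored, $O(n)$ flips are enough~\cite{STT}. If the vertices are fixed points of the plane, $\Omega(n^2)$ flips may be needed~\cite{HNU}. For vertices that may move, Abellanas et al.~\cite{Abellanas} gave a sequence of $O(n)$ point moves and $O(n^2)$ edge exchanges, which stays in a $5n\times 5n$ grid when the inputs lie on the $n\times n$ grid. Aloupis, Bose and Morin~\cite{ABM} reduced the number of operations to $O(n\log n)$, and reached $O(n)$ by admitting a more general kind of point move. To our knowledge it has remained open whether $O(n)$ flips and ordinary point moves suffice, and no subquadratic bound was known on a grid of linear side.

We prove the following.

{\bf (1)} Two near-triangulations with $n$ vertices and the same number of outer vertices are connected by $O(n)$ flips and point moves. If they have the same outer polygon, then only inner vertices have to move. See Sections~\ref{sec:fixed} and~\ref{sec:outer}.

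{\bf (2)} For two triangulations on a $W\times W$ grid, $O(n)$ operations suffice even if every move must end on a grid of side $O(W+n)$. The same holds for any two plane graphs with equal numbers of vertices and of edges, with edge moves in place of flips. For $W=n$ this is the setting of~\cite{Abellanas}, except that our grid is larger by a constant factor. See Section~\ref{sec:grid}.

{\bf (3)} For triangulations with labelled vertices, $O(n)$ point moves and $O(n\log n)$ flips suffice. See Section~\ref{sec:labelled}.

These bounds are optimal for each operation separately. If $T_I$ and $T_F$ have disjoint vertex sets, then $n$ point moves are needed. If $T_I$ has maximum degree at most $6$ and $T_F$ has a vertex of degree $n-1$, then $n-7$ flips are needed. The labelled lower bound is recalled in Section~\ref{sec:labelled}.

Our algorithm sweeps the triangulation from one outer vertex and puts each swept vertex into storage. The difficulty is that vertices become free all along the sweep front, and each must reach the storage at constant amortized cost. We attach the front to \emph{two} nearby vertices, the left part to one and the right part to the other, and keep the storage behind the edge joining them. The front vertex that is adjacent to both can be stored with six operations, and one flip passes this privilege to a neighbour on the front. If events are handled from left to right, the privilege is passed only $O(n)$ times.

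\subsection{Background and Related Results}

Bose and Hurtado~\cite{BH} survey flips in planar graphs. Wagner~\cite{Wagner} showed that flips connect the combinatorial triangulations on $n$ vertices, by reducing each of them to the triangulation with two vertices of degree $n-1$. Our storage is a drawing of this graph. Sleator, Tarjan and Thurston~\cite{STT} proved that the worst-case distance is $\Theta(n)$ for unlabelled vertices and $\Theta(n\log n)$ for labelled vertices. For a fixed point set, the $O(n^2)$ upper bound is due to Lawson~\cite{Lawson} and the matching lower bound to Hurtado, Noy and Urrutia~\cite{HNU}.

The closest earlier work is~\cite{Abellanas} and~\cite{ABM}, and we share their overall plan of gathering the vertices into a canonical arrangement. Sweeping from an outer vertex is also a known idea. In particular, if vertices of degree three may simply be deleted and inserted, then linearly many operations connect the triangulations of a planar point set; see~\cite[Chapter~3]{DRS}. Handling the leftmost available event first is familiar from topological sweeps~\cite{EG}. The new ingredient is the pair of vertices that connects the sweep to the storage.

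\subsection{Definitions and Terminology}

In a \defn{plane graph} the vertices are distinct points, the edges are line segments that meet only at common endpoints, and no vertex lies in the interior of an edge. We allow collinear vertices. A vertex or edge is \defn{outer} if it lies on the outer face, and \defn{inner} otherwise. From now on, ``face'' means bounded face. An \defn{operation} is a flip or a point move. All operations are reversible. Since our point moves are continuous, our upper bounds also hold if a move is only required to end in a plane drawing.

A triple $xyz$ of points is \defn{positive} if it is a non-degenerate counterclockwise triangle. We check operations with the following criteria.

\begin{observation}\label{obs:valid}
In a near-triangulation:
\begin{enumerate}
\item[(a)] if $abc$ and $acd$ are positive faces, then $ac$ can be flipped to $bd$ exactly when $abd$ and $bcd$ are positive;
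\item[(b)] a vertex $v$ can be moved to a point $z$ if, with $v$ placed at $z$, every face keeps its orientation and the outer polygon is strictly convex with the same orientation as before.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) says that $abcd$ is strictly convex. In (b), the admissible points $z$ form an intersection of open half-planes, so the conditions hold throughout the move. They imply that the drawing is plane, because the number of faces covering a generic point equals the winding number of the outer polygon around it.
\end{proof}

A \defn{fan} at a vertex $v$ is a sequence of consecutive faces $vw_0w_1,\dots,vw_{k-1}w_k$ whose angles at $v$ sum to less than $180^\circ$. Its \defn{rim} is the path $w_0\cdots w_k$.

An inner vertex $v$ of degree three in $T$ is a \defn{passenger} in the face of $T-v$ that contains it.

A \defn{stack} from $X$ to $YZ$ is the following triangulation of a triangle $XYZ$. Its inner vertices $d_1,\dots,d_s$ lie in this order on the open segment from $d_0=X$ to the midpoint of $YZ$, and $d_i$ is adjacent to $d_{i-1}$, $Y$ and $Z$. Its \defn{top face} is $d_sYZ$.

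We use the standard fact that a triangulation of a strictly convex $k$-gon by diagonals can be flipped to the fan at any chosen vertex with fewer than $k$ flips.

\section{A two-phase algorithm for a fixed outer polygon}
\label{sec:fixed}

In this section we prove the theorem on which our other results are based.

\begin{theorem}\label{thm:fixed}
Let $T_I$ and $T_F$ be near-triangulations with $n$ vertices and the same outer polygon. Then $T_I$ can be reconfigured to $T_F$ using $O(n)$ flips and $O(n)$ moves of inner vertices. Furthermore, we may require that one chosen inner vertex of $T_I$ ends at one chosen inner vertex of $T_F$.
\end{theorem}

Let $C,A,B$ be consecutive outer vertices in clockwise order. We picture $A$ at the bottom, $B$ on the left and $C$ on the right, as in Figure~\ref{fig:sweep}. A \defn{gate} is a rhombus in the interior of the outer polygon whose centre $m$ is vertically above $A$. It has a horizontal diagonal $pq$, with $p$ on the left, and a vertical diagonal $z^+z^-$, with $z^+$ on top.

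A near-triangulation $T$ is \defn{ready} for the gate if $p$ and $q$ are vertices of $T$ and the following conditions hold, where $H=T-\{A,p,q\}$.
\begin{enumerate}
\item[(R1)] The triangles $ApB$, $Aqp$, $ACq$ and $pqC$ are faces of $T$.
\item[(R2)] For every vertex $w$ of $H$ and $z\in\{z^+,z^-\}$, the triples $pzw$ and $zqw$ are positive.
\item[(R3)] No line containing an edge of $H$ meets the segment $pq$.
\end{enumerate}
Phase~1 makes $T_I$ and $T_F$ ready for a common gate. Phase~2 sends all the remaining inner vertices through it.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.8]
\coordinate (A) at (0,-3);   \coordinate (B) at (-5,3);  \coordinate (C) at (5,3);
\coordinate (p) at (-0.8,0); \coordinate (q) at (0.8,0);
\coordinate (d1) at (0,-2.2);\coordinate (d2) at (0,-1.4);
\coordinate (f) at (-2.8,2.3);\coordinate (l) at (-1.2,3);\coordinate (v) at (0.1,2);
\coordinate (r) at (1.6,3.1);\coordinate (g) at (3,2.4);
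\coordinate (s) at (-3,4.6); \coordinate (t) at (3,4.6);
\fill[black!10] (B)--(f)--(l)--(v)--(r)--(g)--(C)--(t)--(s)--cycle;
\draw (A)--(B)--(s)--(t)--(C)--cycle;
\foreach \x in {A,d1,d2,B,f,l,v,q} {\draw (p)--(\x);}
\foreach \x in {A,d1,d2,v,r,g,C} {\draw (q)--(\x);}
\draw (A)--(d2); \draw (l)--(r);
\draw[very thick] (B)--(f)--(l)--(v)--(r)--(g)--(C);
\draw[densely dotted,thick] (p)--(0,0.35)--(q)--(0,-0.35)--cycle;
\foreach \x in {A,B,C,p,q,d1,d2,f,l,v,r,g,s,t} {\fill (\x) circle (2.2pt);}
\node[below] at (A) {$A$}; \node[left] at (B) {$B$}; \node[right] at (C) {$C$};
\node[below left] at (p) {$p$}; \node[below right] at (q) {$q$};
\node[above] at (l) {$l$}; \node[above=2pt] at (v) {$v$}; \node[above] at (r) {$r$};
\end{tikzpicture}
\caption{A state of Phase~2. The front is thick, the unswept region is shaded, and the gate is dotted. The pointer is at $v$, which is about to join the stack below $pq$.}
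\label{fig:sweep}
\end{figure}

\subsection{Phase 1: Building a gate}

This phase relocates only two vertices, so it can spend $O(n)$ operations on each.

\begin{lemma}\label{lem:passenger}
Any inner vertex $v$ can be made a passenger by one move of $v$ and fewer than $n$ flips, each of which removes an edge at $v$. A passenger $v$ can be transferred to an adjacent face of $T-v$ by two moves of $v$ and two flips, after which $T-v$ is the same as before.
\end{lemma}
\begin{proof}
Move $v$ slightly so that it lies on no line through two other vertices. While $v$ has degree at least four, the polygon formed by its neighbours has two ears with disjoint interiors. Let $xwy$ be an ear, with tip $w$, that does not contain $v$. Then $vw$ crosses the diagonal $xy$, so $vw$ can be flipped.

Now let $v$ be a passenger in $xyu$, and let $yxw$ be the adjacent face. The midpoint of $xy$ lies strictly on the inner side of all four edges of the quadrilateral $xwyu$. Hence there are points $z$ inside $xyu$ and $z'$ inside $yxw$ with the same property. Move $v$ to $z$, flip $xy$ to $vw$, move $v$ to $z'$, and flip $vu$ to $xy$.
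\end{proof}

A passenger moves freely within its face. Thus $O(n)$ operations carry it to any interior point of any face of $T-v$.

\begin{lemma}\label{lem:handover}
Consider a fan at $X$ with rim $w_0\cdots w_k$, and let $v=w_j$ with $0<j<k$. Suppose that, for each rim edge not incident to $v$, the points $v$ and $X$ lie strictly on the same side of its line. Then $k-2$ flips change the rim to $w_0vw_k$.
\end{lemma}
\begin{proof}
If $j\ge2$, flip $Xw_{j-1}$ to $vw_{j-2}$. The new face $Xvw_{j-2}$ is correctly oriented because the angle of the fan is less than $180^\circ$. The new face $vw_{j-1}w_{j-2}$ has the orientation of $Xw_{j-1}w_{j-2}$ by hypothesis. The hypothesis still holds for the shorter rim. Repeat, and do the same on the other side of $v$.
\end{proof}

\begin{lemma}\label{lem:phase1}
Let $T_I$ and $T_F$ be as in Theorem~\ref{thm:fixed}, with at least two inner vertices. In suitable affine coordinates there is a gate for which each of them can be made ready by $O(n)$ flips and moves of inner vertices. In each, we may choose which inner vertex goes to $p$.
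\end{lemma}
\begin{proof}
Let $V$ be the union of the two vertex sets. Take $BC$ horizontal and above $A$, so that $A$ is the unique lowest point of $V$. In the arrangement of all lines spanned by $V$, let $Z$ be an open cell that lies inside the outer polygon and has $A$ on its boundary. Choose $m\in Z$ lower than every point of $V\setminus\{A\}$, and apply a horizontal shear that puts $m$ vertically above $A$. Choose $p,q\in Z$ on the horizontal line through $m$, symmetric about $m$. For $w\in V\setminus\{A\}$ the triples $pmw$ and $mqw$ are positive. So we can choose $z^+,z^-\in Z$ close enough to $m$ that the triples in (R2) are positive for all such $w$.

Let $T$ be $T_I$ or $T_F$, and make its chosen vertex $v$ a passenger. The cell $Z$ lies in a single face of $T-v$, and $A$ is a corner of that face. Carry $v$ to $p$. The faces at $A$ now form a fan with $p$ on its rim. Every rim edge not incident to $p$ joins two points of $V$, so its line has $A$ and $Z$ on the same side. Lemma~\ref{lem:handover} therefore produces the faces $ApB$ and $ACp$.

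Next make a second inner vertex a passenger. This preserves $ApB$ and $ACp$, because only edges at that vertex are removed. The triples $Aqp$, $pqC$ and $ACq$ are positive, so $q$ lies inside $ACp$. Carry the passenger to $q$. Now (R1) holds. All vertices of $H$ belong to $V\setminus\{A\}$, and $pq\subset Z$, which gives (R2) and (R3).
\end{proof}

\subsection{Phase 2: Sweeping the vertices through the gate}

Fix points $d_1,\dots,d_n$, in order from bottom to top, on the open segment $Az^-$, and put $d_0=A$.

\begin{theorem}\label{thm:sweep}
Let $T$ be ready for a gate. With at most $5n$ flips and $3n$ moves of inner vertices, $T$ can be reconfigured to the near-triangulation in which $p$ is adjacent to all outer vertices, $ACq$ and $pqC$ are faces, and the other inner vertices form a stack $d_1,d_2,\dots$ from $A$ to $pq$. Every move ends at $z^+$, at $z^-$, or at some $d_i$.
\end{theorem}

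We begin with the consequences of (R2) and (R3). By (R2), each vertex $w$ of $H$ lies above the line $pq$, and the gate lies in the cone with apex $w$ spanned by $p$ and $q$. So a line through $w$ that meets the gate also meets the segment $pq$. By (R3), the line of an edge of $H$ misses the whole gate.

Order the vertices of $H$ clockwise around $m$, and call this the order from \defn{left} to \defn{right}. Adjacent vertices are never tied, and
\begin{equation}\label{eq:gate}
\text{if $xy$ is an edge of $H$ with $x$ left of $y$, then $gyx$ is positive for every point $g$ of the gate.}
\end{equation}

\paragraph*{Algorithm.}
We maintain a path $B=v_0,v_1,\dots,v_k=C$ in $H$ that runs from left to right, called the \defn{front}. One of its vertices $v_j$ is the \defn{pointer}. The faces of the current near-triangulation are:
\begin{itemize}
\item $ApB$, $ACq$, and the faces of a stack $d_1,\dots,d_s$ from $A$ to $pq$;
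\item $pv_{i+1}v_i$ for $i<j$, the face $pqv_j$, and $qv_{i+1}v_i$ for $i\ge j$;
\item the faces beyond the front, which are faces of the original $T$ and are called \defn{unswept}.
\end{itemize}
By (R1) this holds initially with $s=0$ and $j=k$, where the front consists of the neighbours of $p$ in $H$.

By~\eqref{eq:gate}, each quadrilateral $pqv_{i+1}v_i$ is strictly convex. Exchanging its diagonals $qv_i$ and $pv_{i+1}$ shifts the pointer between $v_i$ and $v_{i+1}$. We start by shifting the pointer to $B$.

Each inner edge $v_iv_{i+1}$ of the front bounds an unswept face $v_iv_{i+1}w$. We say that the edge \defn{leans left} if $w$ is left of $v_i$, that it \defn{leans right} if $w$ is right of $v_{i+1}$, and that it is \defn{upright} otherwise. Until the pointer reaches $C$, we examine the edge $e=v_jv_{j+1}$ and take one of three steps.

\begin{description}
\item[Advance.] If $e$ is outer or leans right, shift the pointer to $v_{j+1}$.
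\item[Raise.] If $e$ is upright, with unswept face $v_jv_{j+1}w$, flip $e$ to $qw$. This inserts $w$ into the front. The pointer stays at $v_j$.
\item[Store.] If $e$ leans left, write $l=v_{j-1}$, $v=v_j$ and $r=v_{j+1}$. We show below that $l$ exists and that $lvr$ is an unswept face. Perform these operations:
\begin{enumerate}
\item move $v$ to $z^+$;
\item flip $pq$ to $vd_s$;
\item move $v$ to $z^-$;
\item flip $vr$ to $ql$;
\item flip $vl$ to $pq$;
\item move $v$ to $d_{s+1}$.
\end{enumerate}
The edge $lr$ replaces $lv$ and $vr$ in the front, the pointer is at $l$, and $s$ increases by one.
\end{description}

\paragraph*{Correctness.}
The three steps maintain the invariant that every front edge left of the pointer is outer or leans right.

\begin{claim}\label{cl:ray}
Suppose that $v_iv_{i+1}$ leans left, or that $v_{i-1}v_i$ leans right. Then the interior of the unswept face of that edge contains the points just beyond $v_i$ on the ray from $m$ through $v_i$. In particular, $v_i$ is an inner vertex.
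\end{claim}
\begin{proof}
The other two corners of the face lie strictly on opposite sides of the line $mv_i$. So the angle of the face at $v_i$ contains one of the two directions of this line in its interior. It is the direction away from $m$, because the face and $m$ lie on opposite sides of the front edge. Thus $v_i$ lies between two interior points of the convex outer polygon.
\end{proof}

Consider a Store step. By Claim~\ref{cl:ray}, $v$ is an inner vertex. Hence $j\ge1$ and $lv$ is an inner edge, which leans right by the invariant. By the same claim, the unswept faces of $lv$ and $vr$ have common interior points. They are therefore the same face $lvr$, and the neighbours of $v$ are $p,q,r,l$.

We check the six operations with Observation~\ref{obs:valid}. For $z\in\{z^+,z^-\}$, the triples $pzl$ and $zqr$ are positive by (R2), and $zrl$ is positive by~\eqref{eq:gate}. Since $pqz^+$ is positive, operation~1 is valid. Operation~2 is valid because $z^+d_s$ crosses $pq$ at $m$. The same three triples, together with the fact that $z^-$ lies inside $d_sqp$, justify operation~3. Operation~4 creates the faces $z^-ql$ and $qrl$, which are positive by (R2) and~\eqref{eq:gate}. Operation~5 creates the positive faces $pz^-q$ and $pql$. Now $v$ is a passenger in the top face $d_sqp$, which contains $d_{s+1}$, so operation~6 is valid.

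A Raise step creates the faces $qv_{j+1}w$ and $qwv_j$, which are positive by~\eqref{eq:gate}. So every step is valid and preserves the description of the faces.

Suppose that the pointer has reached $C$. Then every front edge is outer or leans right. If some edge leans right, take the last one, $v_{i-1}v_i$. By Claim~\ref{cl:ray}, $v_i$ is inner, so the next front edge exists and is inner. It must lean right too, a contradiction. Thus the front is the outer path from $B$ to $C$ that avoids $A$. No unswept face remains, and we have the near-triangulation described in the theorem.

\paragraph*{Analysis.}
Let $N=n-3$ be the number of vertices of $H$, and let $k_0$ be the initial number of front edges. The initial shifts take $k_0$ flips. A vertex leaves the front only when it is stored, and it never returns. So there are at most $N-1-k_0$ Raise steps and at most $N-2$ Store steps.

The number of front edges right of the pointer starts at $k_0$. An Advance decreases it by one, a Raise increases it by one, and a Store leaves it unchanged. Hence there are at most $N-1$ Advance steps. The algorithm therefore stops after at most
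\[
k_0+(N-1-k_0)+(N-1)+3(N-2)\le 5n
\]
flips and $3(N-2)\le3n$ point moves. This proves Theorem~\ref{thm:sweep}.

\subsection{Combining the two phases}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If there is no inner vertex, flip both graphs to the fan at $A$. Suppose that there is one inner vertex $v$. If a face $vxy$ has an inner edge $xy$, then $xy$ is a chord of the outer polygon and the third corner of its other face is outer, so $xy$ can be flipped. Thus fewer than $n$ flips turn each graph into a wheel, and one move of the hub finishes.

Otherwise apply Lemma~\ref{lem:phase1}, sending the chosen vertices to $p$, and then apply Theorem~\ref{thm:sweep} with the same points $d_i$ for both graphs. They reach the same near-triangulation. Follow the sequence for $T_I$, and then the sequence for $T_F$ backwards.
\end{proof}

\section{Moving the outer polygon}
\label{sec:outer}

In this section we remove the assumption that the outer polygons coincide.

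\begin{theorem}\label{thm:main}
Let $T_I$ and $T_F$ be near-triangulations with $n$ vertices, of which $h$ are outer. Then $T_I$ can be reconfigured to $T_F$ using $O(n)$ flips and point moves. The outer polygon is strictly convex throughout.
\end{theorem}

We will gather the inner vertices in one triangle, move its corners a constant number of times, and keep the other outer vertices out of the way with the next lemma.

\begin{lemma}\label{lem:insert}
Suppose that two strictly convex polygons share an edge with endpoint $X$ and lie on the same side of that edge. For every $k$ there is a sequence of $k$ points whose insertion just before $X$, in clockwise order, keeps both polygons strictly convex. The same holds with ``after'' in place of ``before.''
\end{lemma}
\begin{proof}
One of the two angles at $X$ contains the other, so some line $\ell$ meets each polygon only at $X$. Take a circle tangent to $\ell$ at $X$ on the side of the polygons, and choose $k$ points on it just before $X$. Let these points tend to $X$. The edge entering the first point tends to the old edge entering $X$. The directions of the $k$ short edges tend to the direction of $\ell$, which lies strictly between the directions of the two old edges at $X$. So eventually, in both polygons, the edge directions turn strictly clockwise through a total of $360^\circ$.
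\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the outer polygon clockwise as $A,B,w_1,\dots,w_k,C$, where $k=h-3$, and call $w_1,\dots,w_k$ the \defn{chain}. A near-triangulation is \defn{packed} if $BC$ is an edge and all inner vertices lie inside $ABC$.

\emph{Changing the chain.} In a packed near-triangulation, all faces at a chain vertex have only outer corners. So a chain vertex may move to any position that keeps the outer polygon strictly convex. Take two chains for the same $A,B,C$. Lemma~\ref{lem:insert} gives points $u_1,\dots,u_k$ that can be inserted just before $C$ in both polygons. From either chain, move $w_i$ to $u_i$ for $i=k,\dots,1$. At each stage the outer vertices form a subsequence of a strictly convex polygon. Hence $2k$ moves connect the two chains.

\emph{Moving a corner.} Let $X$ be a corner of $ABC$, let $YZ$ be the opposite side, and let $X^*$ be any point strictly on the same side of $YZ$ as $X$. We can move $X$ to $X^*$ with $O(n)$ operations, as follows. Use Theorem~\ref{thm:fixed} to reach a packed near-triangulation whose inner vertices form a stack from $X$ to $YZ$, so close to the midpoint of $YZ$ that they lie inside $X^*YZ$. Apply Lemma~\ref{lem:insert} to the triangles $XYZ$ and $X^*YZ$, inserting before $C$ if $X\ne C$ and after $B$ if $X=C$. This gives a chain that is valid for both triangles, and we change to it. Now Observation~\ref{obs:valid} allows us to move $X$ to $X^*$.

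\emph{Reaching the target.} Let $A',B',C'$ be the corresponding vertices of $T_F$. Two corner moves take $B$ to any point $B^*$ off the line $AB$: first move $C$ to a point that lies to the right of both directed lines $AB$ and $AB^*$, and then move $B$. Likewise, two corner moves take $A$ to any point off the line $AB$. Choose a point $D$ off the lines $AB$ and $A'B'$, and off the line $AA'$ if $A\neq A'$. Take $B$ to $D$, then $A$ to $A'$, then $B$ from $D$ to $B'$, and finally $C$ to $C'$. This uses at most seven corner moves.

To finish, pack the near-triangulation, change the chain to that of $T_F$, and apply Theorem~\ref{thm:fixed}.
\end{proof}

\section{Staying on a small grid}
\label{sec:grid}

The gate of Lemma~\ref{lem:phase1} may be very small. In this section we build a gate with integer coordinates. There is room for one because (R3) involves only $O(n)$ lines. An \defn{edge move} in a plane graph removes one edge and inserts another so that the result is plane.

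\begin{theorem}\label{thm:grid}
Consider two graphs with $n\ge3$ vertices each, all in $\{0,\dots,W\}^2$.
\begin{enumerate}
\item[(a)] If both are triangulations, they are connected by $O(n)$ flips and point moves.
\item[(b)] If both are plane and have the same number of edges, they are connected by $O(n)$ edge moves and point moves.
\end{enumerate}
In both cases every point move ends at an integer point with coordinates of absolute value $O(W+n)$.
\end{theorem}

Put $L=\max\{W,35n\}$, $R=1000L$ and $Q=[0,L]^2$. All our points will lie in $[-3R,3R]^2$. We make no attempt to optimize the constants.

\subsection{Enlarging the outer face}

To \defn{peel} a fan at $v$ with rim $w_0\cdots w_k$, we flip edges $vw_i$ with $0<i<k$ for as long as one of them can be flipped. This takes fewer than $n$ flips.

\begin{lemma}\label{lem:peel}
The rim of a peeled fan is a convex chain in the triangle $vw_0w_k$. Let $v^*w_0w_k$ be a triangle of the same orientation that contains the rim, and suppose that no rim vertex other than $w_0,w_k$ lies on its two sides at $v^*$. Then $v$ and $v^*$ lie strictly on the same side of the line of every rim edge.
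\end{lemma}
\begin{proof}
The edge $vw_i$ can be flipped unless the angle of the rim at $w_i$, on the side of $v$, is at least $180^\circ$. So a projective map that sends $v$ to infinity turns the peeled rim into the graph of a convex function. This proves the first statement. It also shows that the line $\ell$ of a rim edge has $w_0$ and $w_k$ in the closed half-plane that does not contain $v$.

If $\ell$ is the line $w_0w_k$, the second statement is immediate. Otherwise $\ell$ passes through a rim vertex in the interior of $v^*w_0w_k$. Then some corner of this triangle lies strictly on the same side of $\ell$ as $v$, and that corner must be $v^*$.
\end{proof}

A \defn{hull triangulation} is a plane graph with triangular faces that covers the convex hull of its vertices. Its outer polygon may have angles of $180^\circ$, and the outer vertices with smaller angles are its \defn{corners}. Every plane graph whose vertices are not all collinear can be completed to a hull triangulation by inserting edges.

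\begin{lemma}\label{lem:spread}
Let $T$ be a hull triangulation on integer points of $Q$. By $O(n)$ flips, $O(1)$ moves to integer points, and edge insertions, $T$ can be turned into a triangulation with outer vertices $A=(0,-3R)$, $B=(-R,R)$, $C=(R,R)$ and all inner vertices in $Q$. If $T$ is a triangulation, no edges are inserted.
\end{lemma}
\begin{proof}
Let $v\in Q$ be a corner with outer neighbours $x$ and $y$. Its \emph{opposite cone} is the cone of directions spanned by $v-x$ and $v-y$. Let $e$ be a unit vector that lies at least $1^\circ$ inside this cone. To \emph{push} $v$ in direction $e$, we peel the fan at $v$, move $v$ to an integer point nearest to $Re$, and complete the graph to a hull triangulation. From every point of $Q$, the new position is seen within $0.2^\circ$ of direction $e$. So the triangle $vxy$ only grows during the move. On the side of the line $xy$ containing $v$, the drawing is confined to this triangle, so the move is valid by Lemma~\ref{lem:peel}.

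We make three pushes.
\begin{enumerate}
\item Some corner $a$ has angle at least $60^\circ$. Push it along the bisector $e_a$ of its opposite cone. Its angle is now less than $1^\circ$.
\item Any three angles of a convex polygon sum to at least $180^\circ$. So a corner $b$ next to $a$ has angle $\beta\ge89^\circ$. Push it along the bisector $e_b$ of its opposite cone. One side of that cone is within $0.2^\circ$ of $-e_a$. Hence the angle between $e_a$ and $e_b$ is within $0.2^\circ$ of $180^\circ-\beta/2$, and lies in $[89^\circ,136^\circ]$.
\item Let $c$ be any corner other than $a$ and $b$. Its angle contains $a$ and $b$, so the direction of $-(e_a+e_b)$ lies at least $44^\circ$ inside its opposite cone. Push $c$ in that direction.
\end{enumerate}
Seen from the origin, the three angular gaps between $a,b,c$ are now at most $140^\circ$. A triangle whose corners have distance at least $R/2$ from the origin, with gaps at most $160^\circ$, contains the disc of radius $(R/2)\cos80^\circ>2L$ about the origin. So $abc$ contains $Q$ in its interior and is the outer polygon.

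The target corners have gaps $90^\circ,135^\circ,135^\circ$. Match $a,b,c$ to them in cyclic order. Represent each triple by polar angles $\theta_1<\theta_2<\theta_3<\theta_1+360^\circ$ with $0\le\theta_1<360^\circ$, and interpolate linearly between the two triples in $72$ rounds. In each round, move the corners one at a time to integer points nearest to the points at distance $R$ with the new angles. In the last round, use the targets instead. An angle changes by at most $10^\circ$ per round, so the gaps always stay below $160^\circ$. By Lemma~\ref{lem:peel}, each move is valid if we first peel the fan at the moving corner.
\end{proof}

\subsection{Building a gate on the grid}

For $j=1,2,3$, let \defn{row $j$} consist of the integer points $(x,-jR)$ with $0\le x\le L$. If $X$ is on row $j$, then the interior of the triangle $XBC$ contains $Q$ and all higher rows.

\begin{lemma}\label{lem:extract}
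Let $XBC$ be a $3$-cycle of a triangulation with outer vertices $A,B,C$, where $A$ is on row~$3$ and $B,C$ are as in Lemma~\ref{lem:spread}. Suppose that either $X=A$, or $X$ is on row~$2$ and $AXB$, $ACX$ are faces. Suppose also that there are vertices inside $XBC$, all at integer points of $Q$. Then $O(n)$ operations bring one of them, $v$, to the row above $X$, with $XvB$ and $XCv$ as faces. The only other vertex that moves is $X$, which stays on its row.
\end{lemma}
\begin{proof}
Peel the fan at $X$ inside $XBC$. Its rim is a convex chain from $B$ to $C$, and it is not the edge $BC$. Let $v$ be a rim vertex at which it turns, with rim neighbours $l$ and $r$. Move $X$ along its row until it is vertically below $v$. The faces of the fan keep their orientations by Lemma~\ref{lem:peel}. If $X\neq A$, then so do $AXB$ and $ACX$, since $X$ stays inside $ABC$.

The faces at $v$ other than $Xvl$ and $Xrv$ form a fan. Peel it, and move $v$ vertically down to the row above $X$. The two faces containing $Xv$ keep their orientations because $v$ slides along that edge. The vertices $l$ and $r$ lie on opposite sides of the line of motion, so the triangle $vlr$ grows, and Lemma~\ref{lem:peel} covers the other faces at $v$.

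The triangle $vBC$ now contains $Q$ in its interior. Apply Lemma~\ref{lem:peel} to the rim of $X$ as it was before $v$ moved. It shows that $v$ and $X$ lie on the same side of every edge of that rim. Lemma~\ref{lem:handover} now produces $XvB$ and $XCv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
(a) Apply Lemma~\ref{lem:spread} to both triangulations. If $n\le4$, at most one more move is needed, so assume $n\ge5$. In each triangulation, apply Lemma~\ref{lem:extract} with $X=A$ to bring a vertex $u$ to row~$2$. Apply it again with $X=u$ to bring a vertex $u'$ to row~$1$. Then peel the fan at $u'$ inside $u'BC$. Let $H$ be the graph obtained by deleting $A,u,u'$. It will not change until Phase~2.

The two graphs $H$ together have at most $6n$ edges, and the line of each meets the line $y=-R$ at most once. Consider the $6n+1$ disjoint segments $[5i,5i+4]\times\{-R\}$ for $0\le i\le6n$. One of them is missed by all these lines. Let $(x_0,-R)$ be its midpoint, and define a gate by
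\[
p=(x_0-2,-R),\qquad q=(x_0+2,-R),\qquad z^{\pm}=(x_0,-R\pm1).
\]

In each triangulation, move $u'$ to $p$, move $u$ to $(x_0+2,-2R)$, and move $A$ to $(x_0,-3R)$. These vertices stay on their rows, since $30n+4\le L$. So the moves are valid, by Lemma~\ref{lem:peel} and the nesting of the triangles $u'BC$, $uBC$ and $ABC$. Flip $uB$ to $Ap$, which creates the positive faces $Aup$ and $ApB$. Now $u$ is a passenger in $ACp$, and we move it to $q$.

Conditions (R1) and (R3) hold by construction. For a vertex $w$ of $H$, write $w-p=(\alpha,\beta)$. If $w\in Q$, then $\beta\ge R$ and $|\alpha|\le L$. If $w$ is $B$ or $C$, then $\beta=2R$ and $|\alpha|\le R+L$. In both cases $\det(z^{\pm}-p,\,w-p)=2\beta\mp\alpha>0$. The calculation at $q$ is symmetric, so (R2) holds. Theorem~\ref{thm:sweep}, with $d_i=(x_0,-2R+i)$, now takes both triangulations to the same one.

(b) If all vertices of a graph are collinear, first move an extreme vertex to an integer point of $Q$ off their line. Complete each graph $G$ to a hull triangulation $T$. By Lemma~\ref{lem:spread} and the proof of (a), the two hull triangulations reach a common triangulation $T^*$ by $O(n)$ flips, $O(n)$ point moves, and edge insertions.

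We keep $G$ a spanning subgraph of $T$ throughout. A point move in $T$ is valid in $G$, and an insertion in $T$ needs no action. When $T$ flips $e$ to $f$, we make the edge move from $e$ to $f$ if $e\in G$, and otherwise do nothing. We end with two subgraphs of $T^*$ with the same number of edges. At most $3n$ edge moves within $T^*$ connect them.
\end{proof}

\section{Labelled vertices}
\label{sec:labelled}

In this section the vertices have distinct labels, and each must end at the position of its label in $T_F$. Our operations preserve the outer vertices and their clockwise order, so we assume that these agree in $T_I$ and $T_F$.

\begin{theorem}\label{thm:labelled}
Two such labelled triangulations with $n$ vertices are connected by $O(n)$ point moves and $O(n\log n)$ flips. Both bounds are optimal in the worst case.
\end{theorem}
\begin{proof}
By the proof of Theorem~\ref{thm:main}, we may assume that the outer triangle $ABC$ is the same in both, including its labels. We may also assume $n\ge5$. Fix a point $t$ inside $ABC$ and join it to $A,B,C$. We extend this graph to two triangulations.
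\begin{itemize}
\item In $S_I$, the other $n-4$ vertices lie on a strictly convex arc from $B$ to $t$ inside $ABt$, and all are adjacent to $A$. Let $P$ be the convex polygon that they form with $B$ and $t$. We triangulate $P$ so that its dual tree, rooted at the face on $Bt$, has depth $O(\log n)$.
\item In $S_F$, the other $n-4$ vertices form a stack from $C$ to $Bt$.
\end{itemize}
By Theorem~\ref{thm:fixed}, $O(n)$ operations take $T_I$ to $S_I$ and $T_F$ to $S_F$, with the same label at $t$. It remains to transfer the vertices of the arc to the stack in a prescribed order. We spend $O(1)$ moves and $O(\log n)$ flips on each.

Let $v$ be the next vertex to transfer, and let $x$ and $y$ be its neighbours on $P$. The faces of $P$ at $v$ form a path in the dual tree, so their union is a convex polygon with $O(\log n)$ vertices. Flip it to the fan at $y$. Now $v$ is a passenger in $Axy$, and we no longer count it as a vertex of $P$. The new triangulation of $P$ arises from the old one by contracting $vy$ to $y$. This suppresses one node of the dual tree, so the depth does not increase.

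If $P$ has shrunk to the edge $Bt$, then $Axy$ is adjacent to the top face of the stack, and we carry $v$ there. Otherwise, the faces on the dual path from $xy$ to $Bt$ form a convex polygon with $O(\log n)$ vertices. Flip it so that $xy$ and $Bt$ lie on one face or on two adjacent faces. By Lemma~\ref{lem:passenger}, carry $v$ across at most three edges to the top face of the stack, and then undo these flips. In either case, one more move puts $v$ at the next position of the stack.

For the lower bound on flips, Sleator, Tarjan and Thurston~\cite{STT} proved that $f$ flips reach at most $2^{O(n+f)}$ labelled combinatorial triangulations from a given one. A stack from $A$ to $BC$ has $(n-3)!$ distinct labellings of its inner vertices, so some of them require $f=\Omega(n\log n)$. Disjoint vertex sets require $n$ point moves.
\end{proof}

\section{Conclusions and Open Questions}

With a linear number of point moves, geometric triangulations can be reconfigured with asymptotically as few flips, in the worst case, as combinatorial ones. Several questions remain.

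\begin{enumerate}
\item Phase~2 moves each stored vertex three times, and it is run on both inputs. Do $O(n)$ flips still suffice if only $n+O(1)$ point moves are allowed?

\item Can a linear bound be achieved on the $5n\times5n$ grid of~\cite{Abellanas}?

\item Theorem~\ref{thm:grid}(a) assumes a triangular outer face. Does Theorem~\ref{thm:main} hold on a grid of side $O(W+n)$ for larger outer polygons, using flips but no other edge moves?

\item If independent operations may be performed simultaneously, do polylogarithmically many rounds suffice?
\end{enumerate}

\end{document}
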